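\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{oques}[thm]{Open question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\Bad}{\mathrm{Bad}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[Fourier decay and normality for $C^1$ IFSs]{Failure of Fourier decay and normality for attractors of $C^1$ iterated function systems}
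\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the theorems on Fourier decay and normal numbers for self-conformal measures on $\R$ are false for $C^1$ iterated function systems. The attractor of a generic strongly separated $C^1$ IFS is a set of uniqueness, contains no number which is normal in any base, and contains no badly approximable number. Such systems exist with the same multipliers as any given strongly separated $C^2$ IFS, and with derivatives whose modulus of continuity is $O(1/\log(1/t))$.

In the other direction, we prove that if the derivatives are Dini continuous and the multipliers are non-arithmetic, then every $C^1$ diffeomorphic image of a non-atomic self-conformal measure is Rajchman and pointwise absolutely normal. This answers a question of Algom, Rodriguez Hertz and Wang. It follows that the modulus $(\log(1/t))^{-\beta}$ guarantees these two properties exactly when $\beta>1$.
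\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $I=[0,1]$ and $\ell\geq 2$. A {\bf $C^1$ iterated function system} (IFS) is a tuple $\Phi=(\phi_i)_{i=1}^\ell$ of $C^1$ maps from $I$ to itself with $0<|\phi_i'|<1$ on $I$. Its {\bf attractor} is the non-empty compact set $K$ satisfying $K=\bigcup_i\phi_i(K)$. Each strictly positive probability vector $(p_i)_{i=1}^\ell$ determines a {\bf self-conformal measure}, the probability measure $\mu$ on $K$ with
\[
\mu=\sum_{i=1}^\ell p_i\,(\phi_i)_*\mu .
\]
For a non-empty word $w=w_1\ldots w_n$, the {\bf multiplier} of $w$ is $|\phi_w'(x_w)|$, where $x_w$ is the fixed point of $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$. We call $\Phi$ {\bf non-arithmetic} if the logarithms of its multipliers generate a dense subgroup of $\R$.

A probability measure $\mu$ on $\R$ is {\bf Rajchman} if $\widehat\mu(\xi)=\int e^{2\pi i\xi x}\,d\mu(x)$ tends to $0$ as $|\xi|\to\infty$. It is {\bf pointwise absolutely normal} if $\mu$-a.e.\ point is normal in every integer base $b\geq2$. Measures on the middle-third Cantor set have neither property. A guiding principle of the subject is that, for self-conformal measures, such failures always come from arithmetic relations among the multipliers.

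This principle is well established when the derivatives are H\"older continuous. Extending the classical theorems of Cassels \cite{Cassels} and Schmidt \cite{Schmidt}, Hochman and Shmerkin \cite{HS} proved, under a separation condition, that typical points are normal in base $b$ as soon as one multiplier is multiplicatively independent of $b$. Overlapping systems were treated by B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW}. Li and Sahlsten \cite{LS} proved the Rajchman property for non-arithmetic self-similar systems. Algom, Rodriguez Hertz and Wang \cite{ARW} obtained both properties for every non-atomic self-conformal measure of a $C^{1+\alpha}$ IFS, provided that the logarithms of the multipliers of the generators do not lie in an arithmetic progression. With more smoothness, non-linearity gives polynomial Fourier decay \cite{ARW2,BB1,BS,BD}; see \cite{Sahlsten} for a survey.

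Recent examples mark some limits of this theory. Baker and Banaji \cite{BB2} constructed self-conformal measures with slow Fourier decay. Algom, Ben Ovadia, Rodriguez Hertz and Shannon \cite{ABRS} found a non-Rajchman measure for a $C^\infty$ IFS which is not $C^1$ conjugate to a self-similar one. These examples are smooth, and are consistent with the principle above. We are concerned with two questions about the endpoint of the regularity scale.

\begin{ques}\label{q-1}
Is every non-atomic self-conformal measure of a non-arithmetic $C^1$ IFS Rajchman, or pointwise absolutely normal? If not, does some stronger condition on the multipliers suffice?
\end{ques}

\begin{ques}\label{q-2}
For a $C^{1+\alpha}$ IFS as in \cite{ARW}, do the two properties persist when the measure is pushed forward by a $C^1$ diffeomorphism?
\end{ques}

Question~\ref{q-2} is raised in \cite[Section~1.2.2]{ARW}. For normality, the method of \cite{HS} is insensitive to $C^1$ changes of coordinates, so the main issue there is Fourier decay. Question~\ref{q-1} is the corresponding question for the system itself. It is natural because much of the dimension theory of self-conformal sets and measures does hold for $C^1$ systems; see e.g.\ \cite{FH}. To our knowledge it has not been answered.

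\subsection{Attractors with no Fourier decay and no normal numbers}

Let $\cI_\ell$ denote the set of $C^1$ IFSs for which the intervals $\phi_1(I),\ldots,\phi_\ell(I)$ are disjoint and contained in $(0,1)$. This is an open subset of the Banach space $C^1(I)^\ell$. The attractor of each $\Phi\in\cI_\ell$ is a Cantor set of positive Hausdorff dimension. For $\beta>0$, we say that $f\colon I\to\R$ is {\bf $\beta$-log-H\"older} if
\[
|f(x)-f(y)|\leq C\Bigl(\log\frac{e}{|x-y|}\Bigr)^{-\beta}\quad\mbox{for some $C$ and all } x\neq y .
\]
When $\beta=1$ we simply say log-H\"older.

Our main result answers both parts of Question~\ref{q-1} in the negative. The failure concerns all measures on the attractor and all of its points.

\begin{thm}\label{t:main}
Let $\Phi\in\cI_\ell$ consist of $C^2$ maps. Then every $C^1$ neighbourhood of $\Phi$ contains an IFS $\Psi\in\cI_\ell$ with log-H\"older derivatives such that every word has the same multiplier for $\Psi$ as for $\Phi$, and the attractor $K_\Psi$ has the following properties:
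\begin{itemize}
\item[(i)] $K_\Psi$ is a set of uniqueness for trigonometric series, and so it supports no Rajchman measure;
\item[(ii)] no point of $K_\Psi$ is normal in any integer base $b\geq 2$;
\item[(iii)] no point of $K_\Psi$ is badly approximable.
\end{itemize}
\end{thm}

\begin{rem}
If $\Phi$ is affine with ratios $1/4$, $1/5$, $1/7$, then $\Psi$ satisfies the multiplier condition of \cite{ARW}. If $\Phi$ is affine with ratios $1/3$, $1/3$, then $\Psi$ satisfies that of \cite{HS} for $b=2$. Property (iii) is also impossible for a $C^{1+\alpha}$ system in $\cI_\ell$, because its attractor is Ahlfors regular and therefore meets the badly approximable numbers in a set of full dimension \cite{KW}.
\end{rem}

In the $C^1$ topology, this behaviour is the typical one.

\begin{thm}\label{t:generic}
There is a residual subset of $\cI_\ell$ whose members are non-arithmetic and have attractors satisfying (i)--(iii) of Theorem~\ref{t:main}.
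\end{thm}

Let us outline the construction. First we enlarge the gaps of the attractor of $\Phi$, the gaps inside $\phi_w(I)$ being stretched by a factor of about $e^{\gamma(w)}$. The regularity of the new system depends only on the change in $\gamma$ when a letter is added on the \emph{left} of $w$. The geometry seen when zooming in on a point depends on the change when a letter is added on the \emph{right}. We choose $\gamma$ so that the first change is $O(1/|w|)$, while the second has regular drops of size $\log|w|$ over long ranges of levels. The new attractor is then covered by a bounded number of sets, each consisting of tiny, widely separated clusters at a scale of its own. Next, a diffeomorphism close to the identity moves these clusters onto the grids $b^{-m}\Z$. Since the number of sets is bounded, a theorem of Piatetski-Shapiro gives (i). Since the alignment takes place at a positive proportion of the scales, we get (ii).

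Several ingredients have precedents. The use of ratios of corresponding gaps to control the regularity of the maps defining a Cantor set appears in Bowen's horseshoe of positive measure \cite{Bowen}. Baker, Banaji, Feng, Lai and Xiong \cite{BBFLX} proved a criterion of this type for bi-Lipschitz systems and applied it to lengths which vary with the level; Proposition~\ref{p:gaps} is a $C^1$ counterpart of their criterion. Ures \cite{Ures} showed that generic $C^1$ regular Cantor sets have zero thickness. Moreira \cite{Moreira} destroyed intersections of regular Cantor sets by enlarging gaps near a subset with many disjoint iterates and then translating the resulting small pieces. Here we have to treat every point of the attractor, including those with long periodic stretches in their codings, and we need quantitative bounds. The idea of improving the arithmetic of a thin set by a $C^1$ map goes back to Kaufman \cite{Kaufman}.

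\subsection{Further results}

Recall that a function is {\bf Dini continuous} if its modulus of continuity $\varpi$ satisfies $\int_0^1\varpi(t)\,t^{-1}dt<\infty$. The next theorem answers Question~\ref{q-2} affirmatively, under weaker assumptions on the IFS. No separation condition is required.

\begin{thm}\label{t:dini}
Let $\Phi$ be a non-arithmetic $C^1$ IFS with Dini continuous derivatives, and let $\mu$ be a non-atomic self-conformal measure for $\Phi$. Then for every $C^1$ map $g\colon I\to\R$ with non-vanishing derivative, $g_*\mu$ is Rajchman and pointwise absolutely normal.
\end{thm}

A $\beta$-log-H\"older function is Dini continuous when $\beta>1$. So Theorems~\ref{t:main} and~\ref{t:dini} identify the critical exponent.

\begin{cor}
Let $\beta>0$. All non-atomic self-conformal measures of all non-arithmetic IFSs with $\beta$-log-H\"older derivatives are Rajchman if and only if $\beta>1$. The same holds with pointwise absolute normality in place of the Rajchman property.
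\end{cor}

\subsection{Open questions}

Our results do not cover non-Dini moduli which are smaller than $1/\log(1/t)$.

\begin{oques}
Does Theorem~\ref{t:dini} remain true if the modulus of continuity of the derivatives is only assumed to be $o(1/\log(1/t))$?
\end{oques}

It would also be interesting to know what happens for generic $C^1$ systems with substantial overlaps, where there are no gaps to enlarge.

\subsection{Structure of the paper}

Section~\ref{S-2} collects definitions and the classical results that we use. In Section~\ref{S-3} we show when a change of gap lengths produces a $C^1$ IFS, and in Section~\ref{S-4} we choose the gap lengths. Theorems~\ref{t:main} and~\ref{t:generic} are proved in Section~\ref{S-5}. Section~\ref{S-6}, which is independent of Sections~\ref{S-3}--\ref{S-5}, contains the proof of Theorem~\ref{t:dini}.

\section{Notation and classical results}\label{S-2}

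Let $\Omega=\{1,\ldots,\ell\}$, and let $\Omega^*$ be the set of finite words over $\Omega$, including the empty word. We write $|w|$ for the length of $w$, and $\omega|n$ for the prefix of length $n$ of a finite or infinite word $\omega$. Given an IFS $\Phi$, put $I_w=\phi_w(I)$, and let $\pi(\omega)$ be the point of $\bigcap_nI_{\omega|n}$ for $\omega\in\Omega^\N$. The length of an interval $U$ is $|U|$, and $\|x\|$ is the distance from $x\in\R$ to $\Z$.

A number $x$ is {\bf normal in base $b$} if $(b^nx)_{n\geq1}$ is uniformly distributed modulo $1$. It is {\bf badly approximable} if it belongs to one of the increasing closed sets
\[
\Bad_k=\Bigl\{x\in\R\colon \Bigl|x-\frac pq\Bigr|\geq\frac1{kq^2}\mbox{ for all }p\in\Z,\ q\in\N\Bigr\},\qquad k\in\N .
\]

A set $E\subset(0,1)$ is a {\bf set of uniqueness} if the only trigonometric series $\sum_nc_ne^{2\pi inx}$ converging to $0$ on $[0,1]\setminus E$ is the zero series. A closed set of uniqueness supports no Rajchman measure. For this fact and the following theorem, see \cite[Chapter~IX, \S6]{Zygmund} or \cite[Chapters~II and~III]{KL}.

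\begin{thm}[Piatetski-Shapiro]\label{t:PS}
Let $E\subset(0,1)$ be compact and $J\in\N$. Let $(V_n)$ be a sequence in $\Z^J$ such that $|\langle z,V_n\rangle|\to\infty$ for every non-zero $z\in\Z^J$. Suppose that there is a non-empty open subset of $\R^J/\Z^J$ which contains none of the points $xV_n$ with $x\in E$ and $n\in\N$. Then $E$ is a set of uniqueness.
\end{thm}

A word $v_1\ldots v_S$ has {\bf period} $p\geq1$ if $v_n=v_{n+p}$ for $1\leq n\leq S-p$. We will use the theorem of Fine and Wilf \cite{FW} in the following form: if two words of the same length each have a period at most $T$, and their first $2T$ letters agree, then they are equal.

The main symbols used in the construction are listed in Table~\ref{table-1}.

\begin{table}[ht]
\centering
\caption{Symbols used in Sections~\ref{S-3}--\ref{S-5}}
\label{table-1}
\begin{footnotesize}
\begin{tabular}{p{1.3in}p{4.1in}}
\hline\rule{0pt}{3ex}%
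$a,\ A,\ \kappa$ & Admissible exponents of $\Phi$ (see \eqref{e:adm})\\
$\sigma(w)$ & $-\log|I_w|$\\
$G_w,\ \chi_w$ & Gaps in $I_w$, and a bump function supported in them (\S\ref{S-3.1})\\
$\gamma,\ h$ & Weight function and associated homeomorphism (\S\ref{S-3.2})\\
$R,\ \lambda,\ T,\ S,\ d$ & Parameters of a stage $L$ (see \eqref{e:param})\\
$\delta_j$ & The scale $e^{-j\lambda}$\\
$\alpha(w)$ & Age of the word $w$ (\S\ref{S-4.2})\\
$E_j$ & Sparse sets (Proposition~\ref{p:cover})\\
$P_j$ & Target sets (\S\ref{S-5.1})\\
\hline
\end{tabular}
\end{footnotesize}
\end{table}

\section{Cantor sets with enlarged gaps as attractors of $C^1$ IFSs}\label{S-3}

In this section, we give a condition under which the gaps of the attractor of a $C^2$ IFS can be enlarged at a small cost in the $C^1$ norm; see Proposition~\ref{p:gaps}.

\subsection{The initial system}\label{S-3.1}

Fix $\Phi\in\cI_\ell$ consisting of $C^2$ maps, with attractor $K$. Put $G=I\setminus\bigcup_i\phi_i(I)$ and $G_w=\phi_w(G)$. Then $I$ is the disjoint union of $K$ and the sets $G_w$, $w\in\Omega^*$.

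We call a triple $0<\kappa\leq a\leq A$ {\bf admissible} if
\begin{equation}\label{e:adm}
e^{-A}\leq|\phi_i'|\leq e^{-a}\ \mbox{ for all } i,\qquad \sum_{|w|=n}\|\phi_w'\|_\infty=O(e^{-2\kappa n}).
\end{equation}
By the usual bounded distortion property of $C^2$ systems, $|\phi_w'(x)|$ is comparable to $|I_w|$, uniformly in $x$ and $w$. Hence $G_w$ occupies a definite proportion of $I_w$, and $\sum_{|w|=n}|I_w|$ decays exponentially. It follows that $K$ has zero Lebesgue measure and that admissible triples exist. We fix one. In Sections~\ref{S-3}--\ref{S-5}, the letters $C$ and $c$ denote positive constants which depend only on $\Phi$ and this triple, and which may change from line to line.

Writing $\sigma(w)=-\log|I_w|$, we have
\begin{equation}\label{e:sigma}
a|w|\leq\sigma(w)\leq A|w|,\qquad|\sigma(uv)-\sigma(u)-\sigma(v)|\leq C .
\end{equation}

Fix a $C^1$ function $\chi\colon I\to[0,1]$, compactly supported in the interior of $G$, such that between any two of the intervals $\phi_i(I)$ there is a non-degenerate interval on which $\chi=1$. Let $\chi_w=\chi\circ\phi_w^{-1}$ on $G_w$, and $\chi_w=0$ elsewhere. The functions $\chi_w$ have disjoint supports, and $\chi_w$ is $Ce^{A|w|}$-Lipschitz. Bounded distortion also gives the following.

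\begin{lem}\label{l:between}
If $\omega,\eta\in\Omega^\N$ are distinct and $u$ is their longest common prefix, then between $\pi(\omega)$ and $\pi(\eta)$ there is an interval of length at least $c|I_u|$ on which $\chi_u=1$.
\end{lem}

\subsection{A sufficient condition for log-H\"older derivatives}\label{S-3.2}

Let $L_1\geq2$ be an integer, and let $\gamma\colon\Omega^*\to[0,\infty)$ satisfy
\begin{equation}\label{e:gamma}
\gamma(w)=0\ \mbox{ if }|w|\leq L_1,\qquad|\gamma(iw)-\gamma(w)|\leq\frac{101}{|w|}\ \mbox{ if } i\in\Omega,\ |w|\geq1 .
\end{equation}
Summing over the suffixes of a non-empty word $w$ gives
\begin{equation}\label{e:gammalog}
\gamma(w)\leq101\log|w| .
\end{equation}
Define
\[
F=\sum_{w\in\Omega^*}\gamma(w)\chi_w,\qquad Z=\int_0^1e^{F(y)}dy,\qquad h(x)=\frac1Z\int_0^xe^{F(y)}dy .
\]

\begin{prop}\label{p:gaps}
If $L_1$ is sufficiently large, then $1\leq Z\leq2$, and $h$ is a homeomorphism of $I$ with $2$-Lipschitz inverse. Moreover, $\Phi^\gamma=(h\circ\phi_i\circ h^{-1})_{i=1}^\ell$ belongs to $\cI_\ell$, has log-H\"older derivatives, and has the same multipliers as $\Phi$. As $L_1\to\infty$, we have $\Phi^\gamma\to\Phi$ in the $C^1$ norm, uniformly over $\gamma$ satisfying \eqref{e:gamma}.
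\end{prop}

\begin{proof}
By \eqref{e:adm} and \eqref{e:gammalog},
\[
0\leq Z-1=\int_0^1(e^F-1)\leq C\sum_{n>L_1}n^{101}e^{-2\kappa n},
\]
which tends to $0$ as $L_1\to\infty$. Since $F\geq0$, this proves the assertions about $Z$ and $h$. It also shows that $h$ tends uniformly to the identity.

As $\phi_i$ maps $G_w$ onto $G_{iw}$ and $K$ into $K$, we have
\[
u_i\coloneqq F\circ\phi_i-F=\sum_{w\in\Omega^*}\bigl(\gamma(iw)-\gamma(w)\bigr)\chi_w .
\]
Thus $u_i=0$ on $K$ and $\|u_i\|_\infty\leq101/L_1$. Let $x,y\in I$ with $0<t=|x-y|\leq1/2$. At most two words $w$ satisfy $\chi_w(x)\neq\chi_w(y)$, so
\[
|u_i(x)-u_i(y)|\leq2\sup_{n\geq1}\frac{101}{n}\min\{1,Ce^{An}t\}\leq\frac{C}{\log(1/t)} .
\]
For the last inequality, note that $e^{An}t\leq\sqrt t$ when $n\leq\log(1/t)/(2A)$. Hence $u_i$ is log-H\"older.

Two changes of variable give
\[
h(\phi_i(y))-h(\phi_i(x))=\frac1Z\int_x^ye^{u_i}\phi_i'\,e^F=\int_{h(x)}^{h(y)}(e^{u_i}\phi_i')\circ h^{-1}.
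\]
So $h\circ\phi_i\circ h^{-1}$ is $C^1$, with derivative $(e^{u_i}\phi_i')\circ h^{-1}$. This derivative is log-H\"older because $h^{-1}$ is Lipschitz, and it tends uniformly to $\phi_i'$ as $L_1\to\infty$. Therefore $\Phi^\gamma\to\Phi$, and $\Phi^\gamma\in\cI_\ell$ for large $L_1$. Finally, the derivative at $h(x)$ equals $\phi_i'(x)$ for $x\in K$, so the multipliers are unchanged by the chain rule.
\end{proof}

\section{$C^1$ IFSs whose attractors are covered by sparse sets}\label{S-4}

In this section, we choose the function $\gamma$ and describe the geometry of $h(K)$. The main result is Proposition~\ref{p:cover}.

\subsection{Markers}

We need a local rule which selects well-spaced positions in a sequence wherever the sequence is not periodic. The existence of such a rule is Krieger's marker lemma \cite{Krieger}. To reach log-H\"older regularity, the rule must use a window of polynomial size. We obtain this from Linial's colour reduction argument \cite{Linial}.

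\begin{lem}\label{l:marker}
Let $T\geq1$ and $S\geq2T$ be integers. There exist an integer $N\leq CS^2T^3$ and a set $\mathcal M\subset\Omega^{2N+1}$ with the following properties. Call $s>N$ a {\bf marker} of $\omega\in\Omega^\N$ if $\omega_{s-N}\ldots\omega_{s+N}\in\mathcal M$. Then:
\begin{itemize}
\item[(i)] distinct markers of $\omega$ differ by more than $T$;
\item[(ii)] if $n>N+T$ and $\omega_{n+1}\ldots\omega_{n+S}$ has no period $p\leq T$, then $\omega$ has a marker $s$ with $|s-n|\leq T$.
\end{itemize}
\end{lem}

\begin{proof}
We define the markers of a two-sided sequence $\omega\in\Omega^\Z$ by a shift-invariant rule. Call $n\in\Z$ free if $W_n=\omega_{n+1}\ldots\omega_{n+S}$ has no period $p\leq T$. Call two distinct free positions neighbours if they differ by at most $T$. Neighbours $n,n'$ satisfy $W_n\neq W_{n'}$, since otherwise $W_n$ would have period $|n-n'|$.

Take a prime $q$ with $\max\{\ell,2ST\}<q\leq2\max\{\ell,2ST\}$. Let $Q_n\in\mathbb F_q[X]$ be the polynomial of degree less than $S$ whose coefficients are the letters of $W_n$. A free position $n$ has at most $2T$ neighbours $n'$, and each $Q_n-Q_{n'}$ has fewer than $S$ roots. So there is a least $x_n\in\{0,\ldots,q-1\}$ such that $Q_n(x_n)\neq Q_{n'}(x_n)$ for all neighbours $n'$. Give $n$ the colour $(x_n,Q_n(x_n))$. By construction, neighbours have different colours.

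Go through the $q^2$ colours in a fixed order. Declare a free position of the current colour to be a marker if none of its neighbours has already been declared one. No two markers are neighbours, and every free position is a marker or a neighbour of a marker. Whether $n$ is a marker depends only on the letters within distance $N=(q^2+1)T+S$ of $n$. This defines $\mathcal M$, and (i) and (ii) follow by extending a one-sided sequence arbitrarily to the left.
\end{proof}

\subsection{The weight function}\label{S-4.2}

Let $L_1$ be a large integer and put $L_{k+1}=L_k^6$. We refer to the numbers $L_k$ as {\bf stages}. All the estimates below hold for every stage once $L_1$ is large enough in terms of $\Phi$, $a$, $A$ and $\kappa$.

Fix a stage $L$. Set
\begin{equation}\label{e:param}
R=\Bigl\lceil\frac{100\log L}{\kappa}\Bigr\rceil,\quad\lambda=\frac{\kappa R}{10},\quad T=\Bigl\lceil\frac{3A}a\Bigr\rceil R,\quad S=\Bigl\lceil\frac{4A}a\Bigr\rceil T,\quad d=R^5 .
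\end{equation}
Then
\begin{equation}\label{e:param2}
e^\lambda\geq L^{10},\qquad\kappa R\leq101\log L,\qquad AT\geq30\lambda,\qquad aS\geq4AT .
\end{equation}
Apply Lemma~\ref{l:marker} with these $S$ and $T$. Since $N\leq CR^5$, we have $d\lambda\geq AN$.

A marker can only be recognised after $N$ further letters have been read, so we introduce a delay. For a marker $s$ of $\omega\in\Omega^\N$, let $m(s)$ be the least $m>s$ such that $\sigma(\omega_{s+1}\ldots\omega_m)\geq d\lambda$. We call $m(s)$ a {\bf trigger} of $\omega$. By \eqref{e:sigma},
\begin{equation}\label{e:delay}
N\leq m(s)-s\leq\frac{d\lambda}a+1,\qquad\bigl|\sigma(\omega|m(s))-\sigma(\omega|s)-d\lambda\bigr|\leq C .
\end{equation}
The second estimate is the reason for measuring the delay by $\sigma$ and not by the number of letters. If $s<s'$ are markers, then $\sigma(\omega|m(s'))-\sigma(\omega|m(s))\geq aT-C$, and so
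\begin{equation}\label{e:trigsep}
m(s')-m(s)\geq\frac{aT-C}{A}>2R .
\end{equation}

For $w=\omega|n$, define the {\bf age} of $w$ by
\[
\alpha(w)=\begin{cases}n-m,&\text{if $\omega$ has a trigger $m\in[n-R,n]$},\\0,&\text{otherwise}.\end{cases}
\]
The trigger is unique by \eqref{e:trigsep}. Since $m(s)\geq s+N$, the value $\alpha(w)$ depends only on $w$. In fact, by \eqref{e:delay}, it is determined by the last $R+d\lambda/a+N+2$ letters of $w$ when $w$ is longer than that. This number is at most $CR^6<L$. Hence
\begin{equation}\label{e:left}
\alpha(iw)=\alpha(w)\quad\mbox{for }i\in\Omega,\ |w|\geq L .
\end{equation}
The definition and \eqref{e:trigsep} also give, for $i\in\Omega$,
\begin{equation}\label{e:right}
\alpha(wi)\leq\alpha(w)+1,\qquad\mbox{and}\qquad\alpha(wi)=0\ \mbox{ if }\alpha(w)=R .
\end{equation}

Let $\theta\colon[0,\infty)\to[0,1]$ be the continuous function which vanishes outside $[L,L^5]$, equals $1$ on $[L^2,L^4]$, and is an affine function of $\log x$ on $[L,L^2]$ and on $[L^4,L^5]$. Put
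\[
\gamma_L(w)=\kappa\,\theta(|w|)\,\alpha(w).
\]
The difference $\gamma_L(iw)-\gamma_L(w)$ vanishes unless $L\leq|w|<L^5$. In that range, \eqref{e:left} and \eqref{e:param2} give
\[
|\gamma_L(iw)-\gamma_L(w)|\leq\frac{\kappa R}{|w|\log L}\leq\frac{101}{|w|}.
\]
These ranges are disjoint for different stages. Therefore
\[
\gamma=\sum_{k=1}^\infty\gamma_{L_k}
\]
satisfies \eqref{e:gamma}. From now on, $h$ is the homeomorphism associated with this $\gamma$, and $K'=h(K)$ is the attractor of $\Phi^\gamma$.

\subsection{Covering by sparse sets}

We continue to work at a fixed stage $L$. The first lemma shows that a drop in the age produces an isolated cluster.

\begin{lem}\label{l:cluster}
Let $2L^2\leq|w|\leq L^4$.
\begin{itemize}
\item[(i)] $|h(I_w)|\leq Ce^{-\sigma(w)+\kappa\alpha(w)}$.
\item[(ii)] If $\alpha(w)=R$ and $i\in\Omega$, then the distance between $h(K\cap I_{wi})$ and $h(K\setminus I_{wi})$ is at least $ce^{-\sigma(w)+10\lambda}$.
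\end{itemize}
\end{lem}

\begin{proof}
We first claim that $\gamma(wv)\leq\kappa(\alpha(w)+|v|)$ for all $v\in\Omega^*$. If $|wv|\leq L^6$, then $\gamma(wv)=\gamma_L(wv)$, and the claim follows from \eqref{e:right}. If $|wv|>L^6$, then $|v|\geq|wv|/2$, and it follows from \eqref{e:gammalog}. Since $K$ is null and $Z\geq1$, we obtain
\[
|h(I_w)|\leq\sum_{v\in\Omega^*}|I_{wv}|e^{\gamma(wv)}\leq C|I_w|e^{\kappa\alpha(w)}\sum_{n=0}^\infty e^{\kappa n}\sum_{|v|=n}|I_v| .
\]
The last series converges by \eqref{e:adm}. This proves (i).

To prove (ii), take $\omega,\eta\in\Omega^\N$ such that $\omega$ begins with $wi$ and $\eta$ does not. Their longest common prefix is $u=w|(|w|-r)$ for some $r\geq0$. We have $\gamma(u)\geq\kappa(R-r)$. Indeed, this is trivial for $r>R$, while for $r\leq R$ we have $\alpha(u)=R-r$ and $\theta(|u|)=1$. Also $|I_u|\geq ce^{ar}|I_w|$ by \eqref{e:sigma}. So Lemma~\ref{l:between} and the inequality $\kappa\leq a$ give
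\[
|h(\pi(\omega))-h(\pi(\eta))|\geq c|I_u|e^{\gamma(u)}\geq c|I_w|e^{ar+\kappa(R-r)}\geq ce^{-\sigma(w)+10\lambda}.\qedhere
\]
\end{proof}

\begin{defn}
Put $\delta_j=e^{-j\lambda}$. A set $E\subset\R$ is {\bf $j$-sparse} if no two points of $E$ are at a distance in $(\delta_{j+1},\delta_{j-1})$.
\end{defn}

Set
\begin{equation}\label{e:J}
J_0=\Bigl\lceil\frac{40A}{\kappa}\Bigl\lceil\frac{3A}a\Bigr\rceil\Bigr\rceil+6,\qquad J=2J_0+2 .
\end{equation}
These integers depend only on $a$, $A$ and $\kappa$. For $L^3\leq j\leq2L^3$, let
\[
\mathcal J(j)=\{j\}\cup\{j'\in\Z\colon|j'-j-d|\leq J_0\}.
\]
As $L$ is large, this set consists of exactly $J$ integers in $[L^3,3L^3]$.

\begin{prop}\label{p:cover}
There are $j$-sparse sets $E_j\subset K'$, $L^3\leq j\leq3L^3$, such that
\[
K'=\bigcup_{j'\in\mathcal J(j)}E_{j'}\qquad\mbox{for every odd }j\in[L^3,2L^3].
\]
\end{prop}

\begin{proof}
For even $j$, let $E_j$ be the set of $y\in K'$ such that no point of $K'$ is at a distance in $(\delta_{j+1},\delta_{j-1})$ from $y$. This set is clearly $j$-sparse.

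For odd $j$, put $\tau_j=(j-2)\lambda-2AT$, and let $n_j(\omega)$ be the least $n$ with $\sigma(\omega|n)\geq\tau_j$. Let $E_j$ be the set of points $h(\pi(\omega))$ for which the word $\omega_{n+1}\ldots\omega_{n+S}$, $n=n_j(\omega)$, has a period at most $T$.

The words $\omega|n_j(\omega)$, and all words $w$ to which Lemma~\ref{l:cluster} is applied below, satisfy $L^3\lambda/2\leq\sigma(w)\leq4L^3\lambda$. By \eqref{e:sigma}, their lengths lie in $[2L^2,L^4]$. The rest of the proof has two steps.

\medskip
{\it Step 1: $E_j$ is $j$-sparse for odd $j$.} Let $\omega,\eta$ code two distinct points of $E_j$, and let $n=n_j(\omega)$. Suppose first that $\omega|(n+2T)=\eta|(n+2T)$. Then $n_j(\eta)=n$, and the Fine--Wilf theorem gives $\omega|(n+S)=\eta|(n+S)$. By Lemma~\ref{l:cluster}(i) and \eqref{e:param2}, the distance between the two points is at most
\[
Ce^{-\tau_j-aS+10\lambda}\leq Ce^{-(j-12)\lambda-2AT}\leq\delta_{j+1}.
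\]
Otherwise, the longest common prefix $u$ of $\omega$ and $\eta$ satisfies $\sigma(u)\leq\tau_j+2AT+C$. By Lemma~\ref{l:between}, and since $h^{-1}$ is $2$-Lipschitz, the distance is then at least $ce^{-(j-2)\lambda}\geq\delta_{j-1}$.

\medskip
{\it Step 2: the covering property.} Let $j\in[L^3,2L^3]$ be odd, and let $y=h(\pi(\omega))\in K'\setminus E_j$. By Lemma~\ref{l:marker}(ii), $\omega$ has a marker $s$ with $|s-n_j(\omega)|\leq T$. Put $w=\omega|(m(s)+R)$, so that $\alpha(w)=R$. By \eqref{e:sigma} and \eqref{e:delay},
\begin{equation}\label{e:position}
|\sigma(w)-(j+d)\lambda|\leq2\lambda+3AT+AR+C\leq4AT .
\end{equation}
Let $i$ be the letter following $w$ in $\omega$. Then $\alpha(wi)=0$ by \eqref{e:right}. Apply Lemma~\ref{l:cluster}(i) to $wi$ and Lemma~\ref{l:cluster}(ii) to $w$. We see that the distance from $y$ to any point of $K'$ is either at most $Ce^{-\sigma(w)}$ or at least $ce^{-\sigma(w)+10\lambda}$.

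Choose an even integer $j'$ with $\sigma(w)-6\lambda\leq j'\lambda\leq\sigma(w)-4\lambda$. By \eqref{e:position}, $|j'-j-d|\leq4AT/\lambda+6\leq J_0$, so $j'\in\mathcal J(j)$. Moreover,
\[
\delta_{j'+1}\geq e^{-\sigma(w)+3\lambda}\qquad\mbox{and}\qquad\delta_{j'-1}\leq e^{-\sigma(w)+7\lambda}.
\]
Since $\lambda$ is large, $y\in E_{j'}$.
\end{proof}

\section{The proofs of Theorems \ref{t:main} and \ref{t:generic}}\label{S-5}

In this section, we deduce both theorems from a more precise statement, Theorem~\ref{t:precise}. For $J,n\in\N$ and $b\geq2$, consider the following conditions on a compact set $E\subset(0,1)$.
\begin{itemize}
\item ${\sf U}(J,n)$: there are integers $M_1,\ldots,M_J$, with $M_1\geq n$ and $M_{i+1}\geq nM_i$, such that $\min_i\|M_ix\|<1/4$ for all $x\in E$.
\item ${\sf N}(J,b,n)$: there is an integer $m\geq n$ such that, for each $x\in E$, at least $m/(32J)$ of the integers $r\in[1,m]$ satisfy $\|b^rx\|<1/n$.
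\item ${\sf B}(n)$: $E\cap\Bad_n=\varnothing$.
\end{itemize}
We say that $E$ is {\bf $J$-aligned} if these conditions hold for all $n\in\N$ and $b\geq2$.

\begin{lem}\label{l:aligned}
A $J$-aligned set has properties (i)--(iii) of Theorem~\ref{t:main}.
\end{lem}

\begin{proof}
Let $V_n=(M_1,\ldots,M_J)$ be given by ${\sf U}(J,n)$. If $z\in\Z^J$ is non-zero and $z_i$ is its last non-zero coordinate, then $|\langle z,V_n\rangle|\geq M_i(1-\|z\|_1/n)\to\infty$. For $x\in E$, the point $xV_n$ avoids $(1/4,3/4)^J$ modulo $\Z^J$. So (i) follows from Theorem~\ref{t:PS}.

If $x$ is normal in base $b$, then the set of $r$ with $\|b^rx\|<1/(100J)$ has density $1/(50J)$. For $x\in E$, its upper density is at least $1/(32J)$. This proves (ii), and (iii) is immediate.
\end{proof}

\begin{thm}\label{t:precise}
Let $\Phi\in\cI_\ell$ consist of $C^2$ maps, let $(a,A,\kappa)$ be admissible for $\Phi$, and define $J$ by \eqref{e:J}. Then every $C^1$ neighbourhood of $\Phi$ contains an IFS $\Psi\in\cI_\ell$ with log-H\"older derivatives, the same multipliers as $\Phi$, and a $J$-aligned attractor.
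\end{thm}

Theorem~\ref{t:main} follows at once from Theorem~\ref{t:precise} and Lemma~\ref{l:aligned}.

\subsection{Moving the clusters}\label{S-5.1}

Fix a sequence $(b_k)$ with $b_k\in\{1,\ldots,k\}$ which takes every positive integer value infinitely often. At the stage $L=L_k$, we define a {\bf target set} $P_j\subset\R$ for each $j\in[L^3,3L^3]$. If $b_k=b\geq2$, put
\[
m_j=\Bigl\lceil\frac{j\lambda}{\log b}\Bigr\rceil,\qquad P_j=b^{-m_j}\Z .
\]
If $b_k=1$, put
\[
P_j=\Bigl\{x\in\R\colon\dist(x,\Bad_k)\geq\frac{\delta_j}{4k^2}\Bigr\},
\]
where the distance to the empty set is infinite.

\begin{lem}\label{l:dense}
Every $x\in\R$ is within distance $\delta_j$ of a point of $P_j$.
\end{lem}

\begin{proof}
This is clear if $b_k\geq2$. Suppose that $b_k=1$, and let $Q=(2k/\delta_j)^{1/2}$. By Dirichlet's theorem, there are integers $p$ and $1\leq q\leq Q$ with $|x-p/q|\leq1/(qQ)$. If $q\geq Q/(2k)$, then $|x-p/q|\leq\delta_j$ and $\dist(p/q,\Bad_k)\geq1/(kQ^2)=\delta_j/(2k^2)$, so $p/q$ is the required point. If $q<Q/(2k)$, then $|x-p/q|<1/(2kq^2)$. In this case $\dist(x,\Bad_k)\geq1/(2kq^2)\geq\delta_j/(4k^2)$, so $x\in P_j$.
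\end{proof}

\begin{prop}\label{p:move}
If $L_1$ is large, there is a $C^1$ diffeomorphism $g$ of $I$, with log-H\"older derivative and $\|g-\mathrm{id}\|_{C^1}\leq CL_1^{-7}$, such that at every stage $L$,
\begin{equation}\label{e:move}
\dist(g(y),P_j)\leq4\delta_{j+1}\qquad\mbox{for all }j\in[L^3,3L^3]\mbox{ and }y\in E_j .
\end{equation}
\end{prop}

\begin{proof}
Fix a $C^2$ function $\zeta\colon\R\to[0,1]$, supported in $(-1/2,1/2)$, with $\zeta(0)=1$. We construct $g=\mathrm{id}+\sum_{k,j}f_{k,j}$ by induction over the pairs $(k,j)$ with $L_k^3\leq j\leq3L_k^3$, in lexicographic order.

Suppose that we have reached $(k,j)$, and let $g^-$ be the sum of the identity and the terms already defined. Since $E_j$ is $j$-sparse, the relation $|y-y'|\leq\delta_{j+1}$ is an equivalence relation on $E_j$. Distinct classes are at distance at least $\delta_{j-1}$. Let $y_1,\ldots,y_r$ be representatives of the classes. By Lemma~\ref{l:dense}, there are numbers $t_s$ with $|t_s|\leq\delta_j$ and $g^-(y_s)+t_s\in P_j$. Define
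\[
f_{k,j}(x)=\sum_{s=1}^rt_s\,\zeta\Bigl(\frac{x-y_s}{\delta_{j-1}}\Bigr).
\]
The summands have disjoint supports. Hence $(g^-+f_{k,j})(y_s)\in P_j$ for each $s$, and
\[
\|f_{k,j}\|_\infty\leq\delta_j,\qquad\|f_{k,j}'\|_\infty\leq Ce^{-\lambda}\leq CL_k^{-10},\qquad\|f_{k,j}''\|_\infty\leq C\delta_j^{-1}.
\]
Thus $f_k=\sum_jf_{k,j}$ satisfies $\|f_k\|_{C^1}\leq CL_k^{-7}$ and, since $\lambda\leq11\log L_k$, also $\|f_k''\|_\infty\leq\exp(L_k^4)$.

It follows that $g$ is $C^1$ and $\|g-\mathrm{id}\|_{C^1}\leq CL_1^{-7}$. By Proposition~\ref{p:gaps}, $K'$ stays at distance at least $c$ from $\{0,1\}$ for large $L_1$. So $g$ fixes $0$ and $1$, and is a $2$-Lipschitz diffeomorphism of $I$. For $0<t=|x-y|\leq1/2$,
\[
|g'(x)-g'(y)|\leq\sum_{k=1}^\infty\min\bigl\{CL_k^{-7},\ t\exp(L_k^4)\bigr\}.
\]
The terms with $\exp(L_k^4)\leq t^{-1/2}$ contribute at most $2\sqrt t$, and the others contribute at most $C(\log(1/t))^{-7/4}$. So $g'$ is log-H\"older.

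Finally, the terms which come after $f_{k,j}$ have sup norms adding up to at most $2\delta_{j+1}$. Hence $\dist(g(y_s),P_j)\leq2\delta_{j+1}$. Every $y\in E_j$ is within $\delta_{j+1}$ of some $y_s$, and \eqref{e:move} follows.
\end{proof}

\subsection{The proof of Theorem \ref{t:precise}}

\begin{proof}[Proof of Theorem~\ref{t:precise}]
Let $\Psi$ be the conjugate of $\Phi^\gamma$ by $g$, so that its attractor is $g(K')$. By Propositions~\ref{p:gaps} and~\ref{p:move} and the chain rule, $\Psi$ has log-H\"older derivatives and the same multipliers as $\Phi$, and $\Psi\to\Phi$ in the $C^1$ norm as $L_1\to\infty$. It remains to check that $g(K')$ is $J$-aligned. Fix $n\in\N$ and $b\geq2$.

Consider a stage $L=L_k$ with $b_k=1$ and $k\geq n$. Since $e^\lambda\geq L^{10}>16k^2$, we have $4\delta_{j+1}<\delta_j/(4k^2)$. So by \eqref{e:move}, each $g(E_j)$ is disjoint from $\Bad_k$. These sets cover $g(K')$, and ${\sf B}(n)$ holds.

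Now consider a stage $L=L_k$ with $b_k=b$, where $k$ is large in terms of $b$ and $n$. Since $b^{m_j}\delta_j\leq b$, it follows from \eqref{e:move} that
\begin{equation}\label{e:small}
\|b^{m_j}x\|\leq4be^{-\lambda}\leq e^{-\lambda/2}\qquad\mbox{for }x\in g(E_j).
\end{equation}
Note also that $m_{j+1}-m_j\geq\lambda/\log b-1$. Fix an odd $j\in[L^3,2L^3]$. By Proposition~\ref{p:cover} and \eqref{e:small}, the $J$ integers $b^{m_{j'}}$, $j'\in\mathcal J(j)$, verify ${\sf U}(J,n)$.

To verify ${\sf N}(J,b,n)$, put $m=\lfloor4L^3\lambda/\log b\rfloor$ and let $x\in g(K')$. There are at least $L^3/2$ odd integers $j\in[L^3,2L^3]$, and for each of them $x\in g(E_{j'})$ for some $j'\in\mathcal J(j)$. A given $j'$ belongs to $\mathcal J(j)$ for at most $J$ values of $j$. Hence $x\in g(E_{j'})$ for at least $L^3/(2J)$ indices $j'\in[L^3,3L^3]$. For each such index, \eqref{e:small} gives
\[
\|b^rx\|\leq e^{-\lambda/4}<\frac1n\qquad\mbox{whenever }\ m_{j'}\leq r\leq m_{j'}+\frac{\lambda}{4\log b}.
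\]
These ranges of $r$ are disjoint and contained in $[1,m]$, and each contains at least $\lambda/(4\log b)$ integers. Together they contain at least
\[
\frac{L^3}{2J}\cdot\frac{\lambda}{4\log b}\geq\frac m{32J}
\]
integers, as required.
\end{proof}

\subsection{The proof of Theorem \ref{t:generic}}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
For rational numbers $0<\kappa\leq a\leq A$ and $n_0\in\N$, let $\mathcal O=\mathcal O(a,A,\kappa,n_0)$ be the open set of $\Phi\in\cI_\ell$ such that
\[
e^{-A}<|\phi_i'|<e^{-a}\ \mbox{ on $I$ for all } i,\qquad\sum_{|w|=n_0}\|\phi_w'\|_\infty<e^{-2\kappa n_0}.
\]
By Section~\ref{S-3.1}, every $C^2$ system in $\cI_\ell$ belongs to one of these countably many sets. Their union is therefore open and dense. By submultiplicativity, $(a,A,\kappa)$ is admissible for every $C^2$ system in $\mathcal O$.

Fix $\mathcal O$, and define $J$ by \eqref{e:J}. Each of the conditions ${\sf U}(J,n)$, ${\sf N}(J,b,n)$ and ${\sf B}(n)$ asserts that the set is contained in some member of a certain family of open subsets of $\R$. The attractor depends continuously on the IFS in the Hausdorff metric, so each condition defines an open subset of $\mathcal O$. Thus the systems in $\mathcal O$ with $J$-aligned attractor form a $G_\delta$ set. This set is dense in $\mathcal O$ by Theorem~\ref{t:precise} and the density of $C^2$ systems. By Lemma~\ref{l:aligned}, properties (i)--(iii) hold on a residual subset of $\cI_\ell$.

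Lastly, for each rational $r$, the condition $\log|\phi_1'(x_1)|\neq r\log|\phi_2'(x_2)|$ is open and dense in $\cI_\ell$. So the non-arithmetic systems are also residual.
\end{proof}

\section{The proof of Theorem \ref{t:dini}}\label{S-6}

Renewal theory was introduced into the Fourier decay problem by Li \cite{Li} and Li and Sahlsten \cite{LS}. We need only an upper bound in the renewal theorem. We obtain it by a compactness argument of Choquet--Deny type, as in \cite[Chapter~XI]{Feller}, which uses nothing beyond equicontinuity.

Let $\Phi$, $\mu$ and $g$ be as in Theorem~\ref{t:dini}. Write $p_w=p_{w_1}\cdots p_{w_n}$, and choose $0<a\leq A$ with $e^{-A}\leq|\phi_i'|\leq e^{-a}$. Put
\[
\cG=\{\phi_w\colon w\in\Omega^*\}\cup\{g\circ\phi_w\colon w\in\Omega^*\},\qquad\rho(\psi,x)=-\log|\psi'(x)| .
\]
We omit the composition sign. The family $\cG$ is closed under $\psi\mapsto\psi\phi_u$, and
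\begin{equation}\label{e:cocycle}
\rho(\psi\phi_u,x)=\rho(\psi,\phi_u(x))+\rho(\phi_u,x).
\end{equation}
Let $\varpi$ be the largest of the moduli of continuity of the functions $\log|\phi_i'|$, and let $\varpi_g$ be that of $\log|g'|$. By the Dini condition, $\Delta(t)=\varpi_g(t)+\sum_{n\geq0}\varpi(e^{-an}t)$ is bounded on $[0,1]$ and tends to $0$ with $t$. By \eqref{e:cocycle},
\begin{equation}\label{e:equi}
|\rho(\psi,x)-\rho(\psi,y)|\leq\Delta(|x-y|)\qquad\mbox{for all }\psi\in\cG .
\end{equation}

\subsection{A renewal estimate}

\begin{lem}\label{l:CD}
Let $H\colon I\times\R\to\R$ be bounded and uniformly continuous, and suppose that
\begin{equation}\label{e:harm}
H(x,t)=\sum_{i=1}^\ell p_iH\bigl(\phi_i(x),t-\rho(\phi_i,x)\bigr)\qquad\mbox{for all }x,t .
\end{equation}
Then $H(x,t)$ does not depend on $t$.
\end{lem}

\begin{proof}
Let $v$ be a non-empty word and $\tau=\rho(\phi_v,x_v)$. Since $\Phi$ is non-arithmetic, it suffices to show that $D(x,t)=H(x,t)-H(x,t-\tau)$ vanishes. Suppose not. Replacing $H$ by $-H$ if necessary, we may assume that $M=\sup D>0$. By the Arzel\`a--Ascoli theorem, we may replace $H$ by a limit of its translates in $t$, and so assume that $D(y,0)=M=\sup D$ for some $y\in I$.

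The function $D$ also satisfies \eqref{e:harm}, and all $p_i$ are positive. Hence $D(\phi_u(y),-\rho(\phi_u,y))=M$ for every word $u$. Put $y_n=\phi_v^n(y)$ and $s_n=\rho(\phi_v^n,y)$. Then $y_n\to x_v$ and $s_{n+1}-s_n=\rho(\phi_v,y_n)\to\tau$. By uniform continuity,
\[
H(y_n,-s_n)-H(y_{n+1},-s_{n+1})=D(y_n,-s_n)+o(1)=M+o(1).
\]
This contradicts the boundedness of $H$.
\end{proof}

For a continuous, compactly supported $f\colon\R\to[0,\infty)$ and $\psi\in\cG$, define
\[
H^f_\psi(x,t)=\sum_{u\in\Omega^*}p_u\,f\bigl(t+\rho(\psi,0)-\rho(\psi\phi_u,x)\bigr).
\]

\begin{lem}\label{l:renewal}
With $C_1=1+(1+2\Delta(1))/a$, we have
\[
\limsup_{t\to\infty}\ \sup_{\psi\in\cG,\ x\in I}H^f_\psi(x,t)\leq C_1\int_\R f .
\]
\end{lem}

\begin{proof}
We first show that for every interval $U$ of length $1$,
\begin{equation}\label{e:occ}
\sum\bigl\{p_u\colon u\in\Omega^*,\ \rho(\psi\phi_u,x)-\rho(\psi,0)\in U\bigr\}\leq C_1 .
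\end{equation}
Let $i_1,i_2,\ldots$ be independent letters with law $(p_i)$, and let $u_n=i_n\ldots i_1$. The sum in \eqref{e:occ} is the expected number of $n\geq0$ for which $u_n$ satisfies the stated condition. Now $\rho(\phi_{u_n},x)$ increases by at least $a$ at each step, and it differs from $\rho(\psi\phi_{u_n},x)-\rho(\psi,0)$ by at most $\Delta(1)$. This proves \eqref{e:occ}.

By \eqref{e:equi} and \eqref{e:occ}, the functions $H^f_\psi$, $\psi\in\cG$, are uniformly bounded and uniformly equicontinuous. By \eqref{e:occ} and Fubini's theorem,
\begin{equation}\label{e:average}
\int_0^1H^f_\psi(x,t+s)\,ds\leq C_1\int_\R f .
\end{equation}
For all large $t$, uniformly in $\psi$ and $x$, the empty word contributes nothing to $H^f_\psi(x,t)$. Splitting off the last letter of $u$, we see that $H^f_\psi$ satisfies the equation in \eqref{e:harm} for such $t$.

Choose $\psi_k$, $x_k$ and $t_k\to\infty$ along which the upper limit in the lemma is attained. After passing to a subsequence, $x_k\to x_*$, and $H^f_{\psi_k}(x,t_k+t)$ converges locally uniformly to a function $H$ as in Lemma~\ref{l:CD}. The upper limit equals $H(x_*,0)=\int_0^1H(x_*,s)\,ds$, which is at most $C_1\int f$ by \eqref{e:average}.
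\end{proof}

\subsection{Uniform Fourier decay}

For $\psi\in\cG$, let
\[
\widetilde\psi(x)=\frac{\psi(x)-\psi(0)}{\psi'(0)},\qquad\mu_\psi=\widetilde\psi_*\mu .
\]

\begin{prop}\label{p:uniform}
$\sup_{\psi\in\cG}|\widehat{\mu_\psi}(\xi)|\to0$ as $|\xi|\to\infty$.
\end{prop}

\begin{proof}
By \eqref{e:equi}, $e^{-\Delta(1)}\leq\widetilde\psi'\leq e^{\Delta(1)}$. Since $|\widehat{\mu_\psi}|$ is even, Fubini's theorem gives
\[
\frac1Y\int_0^Y|\widehat{\mu_\psi}(\xi)|^2d\xi\leq\iint\min\Bigl\{1,\frac{e^{\Delta(1)}}{Y|x-y|}\Bigr\}\,d\mu(x)\,d\mu(y).
\]
As $\mu$ has no atoms, the Cauchy--Schwarz inequality yields
\begin{equation}\label{e:wiener}
\eta(Y)\coloneqq\sup_{\psi\in\cG}\frac1Y\int_0^Y|\widehat{\mu_\psi}(\xi)|\,d\xi\to0\qquad\mbox{as }Y\to\infty .
\end{equation}
Next, if $|v|=n$, then by \eqref{e:cocycle} and \eqref{e:equi} the logarithms of the derivatives of $\widetilde{\psi\phi_v}$ and $\widetilde{\phi_v}$ differ by at most $\Delta(e^{-an})$. Both maps vanish at $0$. Hence there is a sequence $\epsilon_n\to0$ such that
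\begin{equation}\label{e:suffix}
\bigl|\widehat{\mu_{\psi\phi_v}}(\xi)-\widehat{\mu_{\phi_v}}(\xi)\bigr|\leq\epsilon_n|\xi|\qquad\mbox{for }\psi\in\cG,\ v\in\Omega^n .
\end{equation}

Fix $r>0$ and $n\in\N$, and put $B=A+\Delta(1)$. Let $\psi\in\cG$ and $t>r+nB$, and define
\[
s(w)=t+\rho(\psi,0)-\rho(\psi\phi_w,0).
\]
Then $|s(wi)-s(w)|\leq B$, and $s(w)\to-\infty$ as $|w|\to\infty$. Let $W$ be the set of words $w$ with $s(w)\leq r$ which have no proper prefix with this property. Each $w\in W$ satisfies $|w|\geq n$ and $s(w)\in[r-B,r]$. Since $\mu=\sum_{w\in W}p_w(\phi_w)_*\mu$,
\[
|\widehat{\mu_\psi}(e^t)|\leq\sum_{w\in W}p_w\bigl|\widehat{\mu_{\psi\phi_w}}(e^{s(w)})\bigr| .
\]

For $v\in\Omega^n$, let $f_v(s)$ be the product of $|\widehat{\mu_{\phi_v}}(e^s)|$ with a fixed continuous function $\R\to[0,1]$ which equals $1$ on $[r-B,r]$ and vanishes outside $[r-B-1,r+1]$. Then $\int f_v\leq e^{B+2}\eta(e^{r+1})$. Write each $w\in W$ as $uv$ with $|v|=n$. Applying \eqref{e:suffix} to $\psi\phi_u$, and then \eqref{e:cocycle}, we obtain
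\begin{align*}
|\widehat{\mu_\psi}(e^t)|&\leq\epsilon_ne^r+\sum_{v\in\Omega^n}p_v\sum_{u\in\Omega^*}p_uf_v(s(uv))\\
&=\epsilon_ne^r+\sum_{v\in\Omega^n}p_v\,H^{f_v}_\psi\bigl(\phi_v(0),t-\rho(\phi_v,0)\bigr).
\end{align*}
The finitely many functions $f_v$ do not depend on $\psi$ or $t$. So by Lemma~\ref{l:renewal},
\[
\limsup_{t\to\infty}\ \sup_{\psi\in\cG}|\widehat{\mu_\psi}(e^t)|\leq\epsilon_ne^r+C_1e^{B+2}\eta(e^{r+1}).
\]
To finish, let $n\to\infty$ and then $r\to\infty$, using \eqref{e:wiener}.
\end{proof}

\subsection{Conclusion of the proof}

The passage from uniform decay to normality uses the martingale argument of Hochman and Shmerkin \cite{HS} and Hochman \cite{Hochman}, as in \cite{ARW}.

\begin{proof}[Proof of Theorem~\ref{t:dini}]
The measure $g_*\mu$ is an affine image of $\mu_g$, so it is Rajchman by Proposition~\ref{p:uniform}.

Fix integers $b\geq2$ and $q\neq0$. Let $\omega\in\Omega^\N$ have independent letters with law $(p_i)$, so that $X=g(\pi(\omega))$ has law $g_*\mu$. Put $Y_n=e^{2\pi iqb^nX}$. By Weyl's criterion, it suffices to show that the averages of $(Y_n)$ tend to $0$ almost surely.

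Fix $r>0$ and $m\in\N$. Let $k_n$ be the least $k\geq0$ with $b^n|(g\phi_{\omega|k})'(0)|\leq e^r$. This is a non-decreasing sequence of bounded stopping times. Let $\cF_n$ be the $\sigma$-algebra generated by $\omega|k_n$, and put $\psi_n=g\phi_{\omega|k_n}$. For all large $n$, we have $b^n|\psi_n'(0)|\geq e^{r-B}$, where $B=A+\Delta(1)$. The conditional law of $X$ given $\cF_n$ is $(\psi_n)_*\mu$. So for such $n$,
\[
|\E(Y_n\mid\cF_n)|\leq\epsilon(r)\coloneqq\sup\bigl\{|\widehat{\mu_\psi}(\xi)|\colon\psi\in\cG,\ |\xi|\geq e^{r-B}\bigr\}.
\]
Also, $X$ lies in the interval $\psi_{n+m}(I)$, whose length is at most $e^{\Delta(1)+r}b^{-n-m}$. Hence
\[
|Y_n-\E(Y_n\mid\cF_{n+m})|\leq2\pi|q|e^{\Delta(1)+r}b^{-m}.
\]
Along each residue class of $n$ modulo $m$, the variables $\E(Y_n\mid\cF_{n+m})-\E(Y_n\mid\cF_n)$ are bounded martingale differences, so their averages tend to $0$ almost surely. Therefore, almost surely,
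\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n=1}^NY_n\Bigr|\leq\epsilon(r)+2\pi|q|e^{\Delta(1)+r}b^{-m}.
\]
Let $m\to\infty$ and then $r\to\infty$ through the integers. Since $\epsilon(r)\to0$ by Proposition~\ref{p:uniform}, the proof is complete.
\end{proof}

\end{document}
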